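\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=30mm, top=25mm, right=30mm, bottom=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pp}{\mathfrak{p}}
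\newcommand{\bx}{\mathbf{x}}
\newcommand{\bphi}{\boldsymbol{\phi}}

\title{Normal Subgroup Growth and Commensurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s_n^\lhd(\Gamma)$ be the number of normal subgroups of index at most $n$ in a group $\Gamma$. We prove that commensurable groups satisfy $s_n^\lhd(\Gamma_1)\le \big(n\, s_{n^C}^\lhd(\Gamma_2)\big)^C$. Hence every regular superpolynomial normal subgroup growth type is a commensurability invariant. The same inequality compares the normal and the characteristic subgroups of any group with finite outer automorphism group. Hanany and Lubotzky asked whether such a group has the same growth type for both. We show that the answer is yes above polynomial growth, yes for irreducible lattices in semi-simple Lie groups, and no in general.
\end{abstract}

\maketitle

\section{Introduction}
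For a group $\Gamma$, write $s_n^\lhd(\Gamma)$ and $s_n^\ch(\Gamma)$ for the numbers of normal and of characteristic subgroups of index at most $n$. As in \cite{LS,HL}, a function $g$ is of \emph{type} $f$ if $\log g$ is $O(\log f)$ but not $o(\log f)$. We call $f$ \emph{regular} if it is non-decreasing and $\log f(n^2)=O(\log f(n))$. Examples are $n$, $n^{(\log n)^\alpha}$ for $\alpha>0$, and $n^{\log n/(\log\log n)^2}$. By work of Lubotzky \cite{Lub} and Mann \cite{Mann}, the fastest normal subgroup growth of a finitely generated group is of type $n^{\log n}$.

A basic difficulty in this subject is the passage to a subgroup $\Delta\le\Gamma$ of finite index. It is easy to bound $s_n^\lhd(\Gamma)$ in terms of $s_n^\lhd(\Delta)$ when $\Delta$ is normal \cite[Proposition 1.2]{LL}. The converse is harder, since many normal subgroups of $\Delta$ may have the same core in $\Gamma$. Larsen and Lubotzky remark after that proposition that they know no useful bound in this direction, and for this reason they have to treat disconnected algebraic groups throughout. The question was posed for polynomial growth by Lubotzky and Segal \cite[Problem 4(a)]{LS}, and for growth of type $n^{\log n}$ by Barnea and Schlage-Puchta \cite[Problem 2]{BSP}. The latter authors treated virtually Golod--Shafarevich groups, and Hanany and Lubotzky \cite{HL} treated large groups. Both arguments exhibit a large elementary abelian section in the group at hand.

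We prove a bound which holds for all groups and all rates of growth.

\begin{theorem}\label{main}
For every $k$ there is a constant $C$ such that, if $\Delta$ is a subgroup of index $k$ in a group $\Gamma$, then for all $n\ge2$
$$s_n^\lhd(\Delta)\le \big(n\, s_{n^C}^\lhd(\Gamma)\big)^C \qquad\text{and}\qquad s_n^\lhd(\Gamma)\le \big(n\, s_{n^C}^\lhd(\Delta)\big)^C .$$
The same holds for profinite groups and open subgroups.
\end{theorem}

\begin{corollary}\label{types}
Let $f$ be regular, with $f(n)\ge n$ for large $n$. The property $\log s_n^\lhd(\Gamma)=O(\log f(n))$ is a commensurability invariant. If $\log f(n)/\log n\to\infty$, then so is the property of having normal subgroup growth of type $f$.
\end{corollary}

The two problems quoted above are the end points of the range covered here.

Hanany and Lubotzky showed that large groups have characteristic subgroup growth of type $n^{\log n}$, and they gave a group whose normal and characteristic growth types differ. They asked whether the two types agree whenever $\Out(\Gamma)$ is finite \cite[Question 5.1]{HL}. Up to a polynomial factor, they do.

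\begin{theorem}\label{char}
If $|\Out(\Gamma)|=k<\infty$, then for some $C=C(k)$ and all $n\ge2$,
$$s_n^\ch(\Gamma)\le s_n^\lhd(\Gamma)\le \big(n\, s_{n^k}^\ch(\Gamma)\big)^C.$$
In particular, if $f$ is regular and $\log f(n)/\log n\to\infty$, then $s_n^\lhd(\Gamma)$ is of type $f$ if and only if $s_n^\ch(\Gamma)$ is.
\end{theorem}

Their question was motivated by lattices, where they knew the answer in $\mathrm{PSL}_2(\mathbb R)$, in $\mathrm{PSL}_2(\mathbb C)$, and under the congruence subgroup property. We obtain it in general, without having to know what the growth is.

\begin{corollary}\label{lattices}
Let $\Gamma$ be an irreducible lattice in a connected semi-simple Lie group which has finite center, has no compact factors, and is not locally isomorphic to $\mathrm{PSL}_2(\mathbb R)$. Then $s_n^\lhd(\Gamma)\le s_{n^C}^\ch(\Gamma)^C$ for some $C$ and all large $n$. Hence, for every regular $f$, the function $s_n^\lhd(\Gamma)$ is of type $f$ if and only if $s_n^\ch(\Gamma)$ is.
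\end{corollary}

In the excluded case $\Gamma$ is large, and both types are $n^{\log n}$ by \cite[Theorem 1.2]{HL}. Below polynomial growth, the question has a negative answer.

\begin{proposition}\label{example}
There is a finitely generated group $\Gamma$ with $\Out(\Gamma)$ finite such that $s_n^\ch(\Gamma)\to\infty$ and $\log s_n^\ch(\Gamma)=o(\log s_n^\lhd(\Gamma))$.
\end{proposition}

The construction also shows that the factor $n$ cannot be removed from Theorems \ref{main} and \ref{char}.

The positive results rest on an inequality for finite modules over an arbitrary ring. Write $\sigma(V)$ for the number of submodules of $V$.

\begin{theorem}\label{extension}
If $0\to X\to V\to Y\to 0$ is an exact sequence of finite modules, then
$$\sigma(V)\le |V|\,\big(\sigma(X)\sigma(Y)\big)^5 .$$
In particular, $|\Hom(X,Y)|\le |X|\,|Y|\,\big(\sigma(X)\sigma(Y)\big)^5$ for all finite modules $X,Y$.
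\end{theorem}

This is proved by an entropy argument in Section \ref{sec:ext}. It says that modules with few submodules are closed under extensions, so that we can work modulo them. In Section \ref{sec:inv} we do Clifford theory in the resulting quotient category, and obtain a version of Theorem \ref{main} for modules. Section \ref{sec:proofs} passes from modules to groups, and Section \ref{sec:example} contains the example. All logarithms are to base $2$.

\section{Submodules of an extension}\label{sec:ext}
In this section all modules are finite modules over a fixed ring. We write $\ell(V)=\log|V|$. A \emph{section} is a quotient of a submodule.

As in \cite[Lemma 1.3]{LL}, we start from Goursat's lemma. For a submodule $N\le P_1\oplus P_2$, put $B_i=N\cap P_i$ and $T_i=\pr_i N$. Then $N$ is the graph of an isomorphism $T_2/B_2\to T_1/B_1$, and we set
$$r(N)=\ell(T_1/B_1)=\ell(T_2/B_2).$$
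Once $B_1$ and $T_2$ are fixed, the submodules $N$ correspond bijectively to the maps $f\in\Hom(T_2,P_1/B_1)$, by $N=\{(x_1,x_2): x_2\in T_2,\ x_1+B_1=f(x_2)\}$. Here $\ker f=B_2$ and $\im f=T_1/B_1$, and $\ell(N)=\ell(B_1)+\ell(T_2)$. We count submodules with a weight:
$$\Phi(P_1,P_2)=\sum_{N\le P_1\oplus P_2}4^{-r(N)} .$$

\begin{lemma}\label{CS}
$\Phi(P_1,P_2)^2\le \Phi(P_1,P_1)\,\Phi(P_2,P_2)$.
\end{lemma}
\begin{proof}
Let $n_I(P)$ be the number of pairs $B\le T\le P$ with $T/B\cong I$. Then
$$\Phi(P_1,P_2)=\sum_I |I|^{-2}\,|\Aut I|\; n_I(P_1)\,n_I(P_2),$$
where $I$ runs over isomorphism types. Apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{degeneration}
Let $N_-\le N_+\le P_1\oplus P_2$, and put $S_1=(N_+\cap P_1)/(N_-\cap P_1)$ and $S_2=\pr_2N_+/\pr_2N_-$. Then
$$\sum_{N_-\le N\le N_+}4^{-r(N)}\le \Phi(S_1,S_2).$$
\end{lemma}
\begin{proof}
For $N$ in this interval, $B_1$ and $T_2$ correspond to submodules of $S_1$ and $S_2$. Fix them. The difference of two maps $f$ that occur vanishes on $\pr_2N_-$ and takes values in $(N_+\cap P_1)/B_1$. So these maps lie in a single coset of
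$$H_0=\Hom\big(T_2/\pr_2N_-,\ (N_+\cap P_1)/B_1\big).$$
The weight $4^{-r(N)}=|\im f|^{-2}$ is the probability that $f$ kills two independent uniform elements of $T_2$. The number of maps in a coset of $H_0$ that kill two given elements is either zero or equal to the number of such maps in $H_0$. Hence the total weight of the coset is at most $\sum_{f\in H_0}|\im f|^{-2}$, which is the contribution of $(B_1,T_2)$ to $\Phi(S_1,S_2)$.
\end{proof}

We denote Shannon entropy by $\HH$. Besides the chain rule and the fact that conditioning does not increase entropy, we use Gibbs' inequality
\begin{equation}\label{gibbs}
\HH(X)+\EE\log w(X)\le\log\sum_x w(x)\qquad(w\ge0),
\end{equation}
in which equality holds if the law of $X$ is proportional to $w$. The following proof tests an extremal object against conditionally independent copies of itself, in the spirit of \cite{GGMT}.

\begin{proposition}\label{entropy}
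$\Phi(P,P)\le\sigma(P)^{10}$ for every finite module $P$.
\end{proposition}
\begin{proof}
Let $P$ be a counterexample of minimal order; clearly $P\ne0$. Write $\Phi=\Phi(P,P)$, $\ell=\ell(P)$ and $P_1=P_2=P$. Every section $S$ of $P$ satisfies $\Phi(S,S)\le\Phi\cdot(\sigma(S)/\sigma(P))^{10}$. Indeed, this is an equality for $S=P$, and follows from minimality otherwise. By Lemma \ref{CS}, any two sections satisfy
\begin{equation}\label{minimal}
\Phi(S_1,S_2)\le\Phi\cdot\big(\sigma(S_i)/\sigma(P)\big)^5\qquad(i=1,2).
\end{equation}

\emph{Step 1: a general inequality.}
Let $P^*$ be the character group of $P$. For $x\in P$ and $\phi\in P^*$, let $p(x,\phi)$ be the proportion of submodules $M\le P$ with $x\in M$ and $\phi\in M^\perp$. As $|M||M^\perp|=|P|$, we have $\sum_{x,\phi}p(x,\phi)=|P|$.

For $\bx=(x_1,x_2)\in P^2$ and $\bphi=(\phi_1,\phi_2)\in (P^*)^2$, let $\mathcal E(\bx,\bphi)$ be the set of submodules $N\le P^2$ with $\bx\in N$ and $\bphi\in N^\perp$. If it is non-empty, it is an interval $[N_-,N_+]$. When $x_2=0$, every submodule between $N_-\cap P_1$ and $N_+\cap P_1$ contains $x_1$ and is killed by $\phi_1$. When $\phi_2=0$, the same is true of every submodule between $\pr_1N_-$ and $\pr_1N_+$. Apply Lemma \ref{degeneration}, with the summands interchanged in the second case, and then \eqref{minimal}. In both cases
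\begin{equation}\label{interval}
\sum_{N\in\mathcal E(\bx,\bphi)}4^{-r(N)}\le\Phi\cdot p(x_1,\phi_1)^5 .
\end{equation}

From now on $N$ is a random submodule of $P^2$ with law $4^{-r(N)}/\Phi$. This law is symmetric in the two summands. Put
$$t=\EE\,\ell(T_i),\qquad b=\EE\,\ell(B_i),\qquad r=\EE\, r(N)=t-b .$$
Then $\log\Phi=\HH(N)-2r$. Also $r>0$, since the diagonal has positive probability.

Let $(N',\bx,\bphi)$ be any random triple with $N'\in\mathcal E(\bx,\bphi)$. Suppose that $\{i,j\}=\{1,2\}$ and that $x_j$ or $\phi_j$ is identically zero. By \eqref{gibbs} and \eqref{interval},
$$\HH(N'\mid\bx,\bphi)-2\,\EE\, r(N')\le\log\Phi+5\,\EE\log p(x_i,\phi_i).$$
By \eqref{gibbs} again, $\EE\log p(x_i,\phi_i)\le\ell-\HH(x_i,\phi_i)$. Writing $J=\HH(x_i,\phi_i)-\ell$, we obtain
\begin{equation}\label{key}
5J\le\HH(N)-\HH(N'\mid\bx,\bphi)+2\big(\EE\, r(N')-r\big).
\end{equation}
We apply this to three triples.

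\emph{Step 2: elements of $T_i$ and characters of $P/B_i$.}
Choose $N$ at random, and then a uniform element of $T_i$. Denote the entropy of this element by $t+\alpha$. Similarly, denote by $\ell-b+\beta$ the entropy of a uniform element of $B_i^\perp$. We claim that
\begin{equation}\label{alphabeta}
\alpha\le r/3\qquad\text{and}\qquad\beta\le r/3 .
\end{equation}

Take $N'=N$ and $i=1$. Given $N$, choose independently $\bx$ uniform in $N$ and $\phi_1$ uniform in $T_1^\perp$, and let $\phi_2=0$. Then $\HH(x_1)=\HH(x_2)=t+\alpha$ and $\HH(\phi_1\mid x_1)\ge\ell-t$, so $J\ge\alpha$. The right side of \eqref{key} equals
$$\HH(\bx,\bphi)-\HH(\bx,\bphi\mid N)\le(\ell+J)+(t+\alpha)-(t+b)-(\ell-t)=J+\alpha+r .$$
Hence $4\alpha\le4J\le\alpha+r$.

Dually, choose $\bphi$ uniform in $N^\perp$ and $x_1$ uniform in $B_1$, and let $x_2=0$. Both $\phi_1$ and $\phi_2$ have entropy $\ell-b+\beta$, because $\pr_iN^\perp=B_i^\perp$. As before $J\ge\beta$, and the right side of \eqref{key} is at most
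$$(\ell+J)+(\ell-b+\beta)-(2\ell-t-b)-b=J+\beta+r .$$
This proves \eqref{alphabeta}.

\emph{Step 3: forcing an element into the kernel.}
Describe $N$ by its data $(B_1,T_2,f)$, and choose $x$ uniform in $T_2$. Write $\xi=(B_1,T_2,x)$. A uniform element of the coset $f(x)$ is a uniform element of $T_1$, so
\begin{equation}\label{evaluation}
\HH(f(x)\mid\xi)\le t+\alpha-b=r+\alpha .
\end{equation}
Let $f'$ be a conditionally independent copy of $f$ given $\xi$ and $f(x)$. Let $N'$ be the submodule with data $(B_1,T_2,f-f')$, and put $r'=\EE\, r(N')$. Since $f'(x)=f(x)$, this submodule contains $\bx=(0,x)$. Choose $\bphi$ uniform in $N'^\perp$, and take $i=2$.

We have $\HH(x)\ge t$. The character $\phi_2$ is uniform in $\ker(f-f')^\perp$, so $\HH(\phi_2\mid x)\ge\ell-t+r'$. Hence $J\ge r'\ge0$. Next,
$$\HH(f-f'\mid\xi)\ge\HH(f\mid\xi,f')=\HH(f\mid\xi,f(x))=\HH(f\mid\xi)-\HH(f(x)\mid\xi).$$
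Together with \eqref{evaluation} this gives
$$\HH(N',x)\ge\HH(N,x)-r-\alpha=\HH(N)+t-r-\alpha .$$
Furthermore $\HH(\bphi\mid N',x)=2\ell-t-b$. Since $\phi_1$ is uniform in $B_1^\perp$, we also have $\HH(x,\bphi)\le(\ell+J)+(\ell-b+\beta)$. Therefore
$$\HH(N'\mid\bx,\bphi)=\HH(N',x)+\HH(\bphi\mid N',x)-\HH(x,\bphi)\ge\HH(N)-r-\alpha-\beta-J .$$
Now \eqref{key} and \eqref{alphabeta} give $4J-2r'+r\le\alpha+\beta\le2r/3$. This is impossible, as $J\ge r'\ge0$ and $r>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
The submodules of $V$ that meet $X$ in $B$ and have image $T$ in $Y$ form either the empty set or a torsor under $\Hom(T,X/B)$. Hence $\sigma(V)\le\sigma(X\oplus Y)$. For $N\le X\oplus Y$ we have $4^{r(N)}\le|X||Y|$. By Lemma \ref{CS} and Proposition \ref{entropy},
$$\sigma(X\oplus Y)\le|X||Y|\,\Phi(X,Y)\le|V|\big(\sigma(X)\sigma(Y)\big)^5 .$$
The last assertion follows by taking graphs.
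\end{proof}

\section{Invariant submodules}\label{sec:inv}
We write $\sigma_\Gamma(V)$ for the number of $\Gamma$-submodules of $V$. This section is devoted to the following theorem. Qualitative results of a similar kind, for Krull and Gabriel dimension, can be found in \cite{GP}.

\begin{theorem}\label{modules}
For every $k$ there is a constant $C$ such that, if $\Delta\lhd\Gamma$ has index at most $k$ and $V$ is a finite $\Gamma$-module, then
$\sigma_\Delta(V)\le\big(|V|\,\sigma_\Gamma(V)\big)^C$.
\end{theorem}

An induced module $\Ind_\Delta^\Gamma Y$ has at least $\sigma_\Delta(Y)$ submodules, so we look for induced sections. We shall show that a counterexample has a section $T\otimes U$, where $T$ is a non-scalar representation and $U$ is again a counterexample. After boundedly many repetitions, the tensor product of the representations $T$ contains an induced representation.

\subsection{Reductions}
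For a non-abelian finite simple group $A$, let $\tilde A$ be its universal central extension. For $A$ of prime order let $\tilde A=A$. Fix $k$, and choose a number field whose ring of integers $\OO$ has the following two properties for every simple $A$ of order at most $k$: it contains the $|\tilde A|$-th roots of unity, and every irreducible complex representation of $\tilde A$ can be written with matrices over $\OO$.

As a $\Gamma$-module, $\OO\otimes V$ is a direct sum of boundedly many copies of $V$. So by Theorem \ref{extension} its number of $\OO\Gamma$-submodules is at most a bounded power of $|V|\sigma_\Gamma(V)$. It has at least $\sigma_\Delta(V)$ submodules over $\OO\Delta$. It therefore suffices to prove the theorem with coefficients in $\OO$. For the rest of this section all modules and submodules are over $\OO$.

We argue by induction on the order of $A=\Gamma/\Delta$. If $A$ has a proper non-trivial normal subgroup, we apply the induction hypothesis twice. If $A$ has prime order, then $\OO[A]$ has a filtration whose factors are free of rank one over $\OO$. Thus $\Ind_\Delta^\Gamma V=\OO[A]\otimes V$ has a filtration of length $|A|$ whose factors are twists of $V$ by characters. Each factor has $\sigma_\Gamma(V)$ submodules, and Theorem \ref{extension} gives the result.

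So let $A$ be non-abelian simple, and suppose that no constant works. Then there are counterexamples $(\Gamma_n,\Delta_n,V_n)$ with $\Gamma_n/\Delta_n=A$ such that
$$D_n=\log\sigma_{\Delta_n}(V_n)>n\log\big(|V_n|\,\sigma_{\Gamma_n}(V_n)\big).$$
We may take each $\Gamma_n$ finite, by passing to its image in $A\times\Aut(V_n)$. Let $\Gamma$ be the free group on $\tilde A\times\mathbb N$, let $g\mapsto\bar g$ be its natural map onto $\tilde A$, and let $\Delta$ be the preimage of the center of $\tilde A$. Then $\Gamma$ maps onto every $\Gamma_n$ compatibly with the maps to $A$. So we regard every $V_n$ as a module for this one group $\Gamma$.

\subsection{A limit category}
Fix a non-principal ultrafilter on $\mathbb N$, and understand $o(D_n)$ along it. Consider the sequences $X=(X_n)$ of finite $\Delta$-modules with $\ell(X_n)=o(D_n)$. They form an abelian category, whose morphisms are sequences of homomorphisms modulo equality almost everywhere. Call $X$ \emph{small} if $\log\sigma_\Delta(X_n)=o(D_n)$. By Theorem \ref{extension}, the small objects form a Serre subcategory. Let $\CC$ be the quotient category. Its subobjects are represented by sequences of submodules.

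A \emph{$\Gamma$-object} is an object of $\CC$ given by a sequence of $\Gamma$-modules. It is \emph{$\Gamma$-small} if $\log\sigma_\Gamma(X_n)=o(D_n)$. The sequence $(V_n)$ is $\Gamma$-small and non-zero in $\CC$, and we must show that this is impossible.

The group $\Gamma$ acts on the subobjects of a $\Gamma$-object, and by conjugation on the morphisms between $\Gamma$-objects. Both actions factor through $A$. An invariant subobject is represented by $\Gamma$-submodules, namely by the sum of the translates of any representative. So invariant subobjects, and the quotients by them, are $\Gamma$-objects. The same remarks apply to the subgroups of $\Gamma$ containing $\Delta$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Invariant sections and finite direct sums of $\Gamma$-small objects are $\Gamma$-small.
\item If $X\to Y$ is an equivariant monomorphism in $\CC$ between $\Gamma$-objects and $Y$ is $\Gamma$-small, then $X$ is $\Gamma$-small.
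\item Let $\Delta\le\Gamma_1\lneq\Gamma$, and let $Y$ be a $\Gamma_1$-object. If $\Ind_{\Gamma_1}^\Gamma Y$ has an equivariant monomorphism into a $\Gamma$-small object, then $Y=0$ in $\CC$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem \ref{extension}, $\Gamma$-smallness is preserved by extensions of sequences of $\Gamma$-modules. This gives (1). For (2), represent the graph by a sequence $G$ of $\Gamma$-submodules of $X\oplus Y$. The kernel of $G\to Y$ and the cokernel of $G\to X$ are small, hence $\Gamma$-small. So $G$ is $\Gamma$-small, and then so is $X$. In (3), we have $\log\sigma_{\Gamma_1}(Y_n)\le\log\sigma_\Gamma(\Ind Y_n)=o(D_n)$ by (2). The induction hypothesis for $\Gamma_1/\Delta$ shows that $Y$ is small.
\end{proof}

Among the ideals of $\OO$ that annihilate, term by term, some non-zero $\Gamma$-small object, choose a maximal one $\pp$ (possibly $\pp=0$). Call a $\Gamma$-object \emph{admissible} if it is $\Gamma$-small, is annihilated by $\pp$, and is non-zero in $\CC$. Let $W$ be admissible and $c\in\OO\setminus\pp$. The kernel and cokernel of $c$ on $W$ are $\Gamma$-small and are annihilated by $\pp+c\OO$, so they vanish in $\CC$. Thus $\pp$ is prime, and the fraction field $\KK$ of $\OO/\pp$ acts on every admissible object.

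By the choice of $\OO$, the field $\KK$ is a splitting field for $\tilde A$, and each irreducible $\KK\tilde A$-module has a form $T$ which is free over $\OO/\pp$. We refer to these $T$ as the irreducible representations, and let $\Gamma$ act on them through $\tilde A$. The subgroup $\Delta$ acts on $T$ by scalars. So if $X$ is annihilated by $\pp$, then $T\otimes X$ is, over $\Delta$, a direct sum of copies of a twist of $X$ by a character. In particular, tensoring with $T$ is exact and preserves smallness.

\subsection{Splitting off a tensor factor}
The category $\CC$ need not have simple objects, but its category of pro-objects does. We recall the standard facts, which are dual to those in \cite[\S8.6]{KS}. The category $\mathrm{Pro}(\CC)$ is abelian, filtered limits in it are exact, and the inclusion of $\CC$ is exact and fully faithful. A subobject $X_0$ of $X\in\CC$ in $\mathrm{Pro}(\CC)$ is the filtered intersection of the subobjects $Y\le X$ in $\CC$ that contain it. For $X'\in\CC$ we have $\Hom(X_0,X')=\varinjlim\Hom(Y,X')$. A filtered intersection of subobjects from $\CC$ is zero only if one of its terms is zero.

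We use two consequences. First, by Zorn's lemma every non-zero object of $\CC$ has a simple subobject in $\mathrm{Pro}(\CC)$. Second, a morphism in $\CC$ which is injective on a filtered intersection of subobjects is injective on one of its terms.

Step 3 below is the classical dichotomy between inner and outer actions on a simple ring; see \cite{Mont}.

\begin{lemma}\label{tensor}
Let $W$ be admissible. Then there are a non-trivial irreducible representation $T$ and an admissible $U$ such that $T\otimes U$ is equivariantly isomorphic in $\CC$ to an invariant section of $W$.
\end{lemma}
\begin{proof}
\emph{Step 1: a non-invariant simple subobject.}
For a $\Delta$-submodule $N\le W_n$, let $\hat N$ be the sum of its translates and $\check N$ their intersection. Choose $N_n$ so that $\sigma_\Delta(\hat N_n/\check N_n)$ is maximal. Then
$$\sigma_\Delta(W_n)\le\sigma_\Gamma(W_n)^2\,\sigma_\Delta(\hat N_n/\check N_n),$$
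so $(\hat N_n/\check N_n)$ is admissible. Replace $W$ by this section. It has a subobject $N$ whose translates generate $W$ and have zero intersection. In particular $N\ne0$.

Let $S\le N$ be simple in $\mathrm{Pro}(\CC)$. Then $S$ is not invariant. The sum $W_0$ of its translates is invariant and semisimple of finite length. It is the filtered intersection of the invariant subobjects $Y\le W$ in $\CC$ that contain it, and all of these are admissible.

\emph{Step 2: $W_0$ is isotypic.}
Otherwise, let $W_1$ be an isotypic component and $\Gamma_1\ne\Gamma$ its stabilizer. The translates of $W_1$ by $\Gamma/\Gamma_1$ are independent. Hence the same is true of a sufficiently small $\Gamma_1$-invariant subobject $Y\le W$ in $\CC$ containing $W_1$. Then $\Ind_{\Gamma_1}^\Gamma Y$ embeds in $W$, contrary to Lemma \ref{basic}(3).

So $E=\End(W_0)$ is a matrix ring over a division ring. The group $A$ acts on $E$, by $a(e)=geg^{-1}$ for $a=g\Delta$. The elements that act as inner automorphisms form a normal subgroup, which is either trivial or all of $A$.

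\emph{Step 3: the action is inner.}
Suppose that only the identity acts as an inner automorphism. Let $E_a$ be $E$ with the bimodule structure $x\cdot e\cdot y=x\,e\,a(y)$. These bimodules are simple and pairwise non-isomorphic, so $(1,\dots,1)$ generates $\bigoplus_aE_a$. Hence there are $x_1,y_1,\dots,x_m,y_m\in E$ such that $\sum_ix_i\,a(y_i)$ is $1$ for $a=1$ and is $0$ otherwise. Consider the equivariant morphism
$$\OO[A]\otimes W_0\longrightarrow W_0^m,\qquad \sum_a a\otimes w_a\longmapsto\Big(\sum_a a(y_i)\,w_a\Big)_{i=1}^m .$$
Composing it with $(x_i)$ gives the projection to the component $a=1$. Its kernel is invariant, so the kernel is zero.

The $y_i$ extend to morphisms $Y\to W$ on some invariant $Y\ge W_0$ in $\CC$. The same formula defines an equivariant morphism from $\Ind_\Delta^\Gamma Y=\OO[A]\otimes Y$ to $W^m$, and this is injective once $Y$ is small enough. Again this contradicts Lemma \ref{basic}(3).

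So the action is given by a homomorphism $A\to E^\times/Z(E)^\times$. This lifts to a homomorphism $\rho:\tilde A\to E^\times$, because $\tilde A$ is the universal central extension. We get
\begin{equation}\label{rho}
\rho(xy)=\rho(x)\rho(y),\qquad g\rho(x)g^{-1}=\rho(\bar gx\bar g^{-1})\qquad(x,y\in\tilde A,\ g\in\Gamma).
\end{equation}
The subobject $S$ is the image of an idempotent of $E$ and is not invariant. Therefore $\rho$ is non-trivial.

\emph{Step 4: return to $\CC$.}
Extend each $\rho(x)$ to a morphism $Y_1\to W$, where $Y_1\ge W_0$ is invariant and lies in $\CC$, and $\rho(1)$ is the inclusion. The relations \eqref{rho} are finite in number. So there is a smaller invariant $Y_2\ge W_0$ in $\CC$, which every $\rho(x)$ maps into $Y_1$ and on which \eqref{rho} holds. Then $Y=\bigcap_x\rho(x)^{-1}(Y_2)$ contains $W_0$, is invariant, and is stable under $\rho$. Thus $\rho$ is a non-trivial action of $\tilde A$ on the admissible object $Y$, and it satisfies \eqref{rho}.

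Filter $Y$ by the powers of the radical of $\KK\tilde A$, and split each layer into isotypic components. By \eqref{rho} these are invariant sections. Since $\tilde A$ is perfect and acts non-trivially, it cannot act trivially on all of them. So there is an admissible section $W'$ on which $\KK\tilde A$ acts through the matrix algebra $\End_\KK(\KK\otimes T)$, for some non-trivial irreducible $T$.

Let $U\le T^*\otimes W'$ be the subobject fixed by all the endomorphisms $x\otimes\rho(x)$, $x\in\tilde A$. By \eqref{rho}, $\Gamma$ permutes these endomorphisms, so $U$ is invariant. The evaluation map $T\otimes U\to W'$ is equivariant. It is an isomorphism in $\CC$, as it is for any module over a matrix algebra. So $U\ne0$, and $T\otimes U$ is $\Gamma$-small by Lemma \ref{basic}(2). Finally $\sigma_\Gamma(U_n)\le\sigma_\Gamma(T\otimes U_n)$, so $U$ is admissible.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{modules}]
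Start with an admissible object and apply Lemma \ref{tensor} repeatedly, $j=|A|(|A|-1)$ times, each time to the factor $U$ just obtained. We get non-trivial irreducible representations $T_1,\dots,T_j$ and an admissible $U$ such that
$$X=T_1\otimes\dots\otimes T_j\otimes U$$
is $\Gamma$-small. Only the center of $\tilde A$ acts on $T_i$ by scalars, since $A$ is simple and $\tilde A$ is perfect.

Choose a lift $\tilde a\in\tilde A$ of each $a\in A$. Label the $T_i$ by the ordered pairs $(a,a')$ of distinct elements of $A$. If $T_i$ has label $(a,a')$, choose $t_i\in T_i$ such that $\tilde at_i$ and $\tilde a't_i$ are not proportional. Put $t=t_1\otimes\dots\otimes t_j$. For each $a$ there is a tensor product of linear functionals that is non-zero on $\tilde at$ and kills $\tilde a't$ for all $a'\ne a$. So the vectors $\tilde at$ are linearly independent over $\KK$.

Since $\KK$ acts on $U$, the subobject $Y=t\otimes U$ of $X$ is non-zero and its translates $\tilde at\otimes U$ are independent in $\CC$. Thus $\Ind_\Delta^\Gamma Y$ embeds in $X$. This contradicts Lemma \ref{basic}(3).
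\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
If $\Gamma$ acts on a finite group $H$, we let $\sigma_\Gamma(H)$ be the number of $\Gamma$-invariant subgroups.

\begin{theorem}\label{finite}
For every $k$ there is a constant $C$ with the following property. Let $\Gamma$ act on a finite group $H$, and let $\Delta\lhd\Gamma$ be a subgroup of index $k$ that induces all inner automorphisms of $H$. Then
$\sigma_\Delta(H)\le\big(|H|\,\sigma_\Gamma(H)\big)^C$.
\end{theorem}
\begin{proof}
Say that a quantity is \emph{bounded} if it is at most $(|H|\sigma_\Gamma(H))^{C}$ for some $C=C(k)$. Call a $\Delta$-module \emph{visible} if it is isomorphic to a $\Delta$-section of a $\Gamma$-invariant abelian section of $H$. By Theorem \ref{modules}, $\sigma_\Delta(X)$ is bounded for visible $X$. By Theorem \ref{extension}, $|\Hom_\Delta(X,Y)|$ is then bounded for visible $X$ and $Y$.

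Let $N\le H$ be $\Delta$-invariant, and hence normal. We show that $N$ is determined by $O(k^2)$ choices, each from a set of bounded size.

\emph{A $\Gamma$-invariant series.}
Let $N_a$, for $a\in A=\Gamma/\Delta$, be the translates of $N$, with $N_1=N$. For non-empty $S\subseteq A$ put $N_S=\bigcap_{a\in S}N_a$. Define
$$W_0=H,\qquad W_j=\prod_{|S|=j}N_S\quad(1\le j\le k),\qquad W_{k+1}=1 .$$
This is a $\Gamma$-invariant series, so the number of choices for it is bounded. Refine each factor $Q=W_j/W_{j+1}$ by its center $Z(Q)$ and its second center $Z_2(Q)$. We obtain a $\Gamma$-invariant series $H=H_0\ge\dots\ge H_m=1$ with $m=3(k+1)$. Let $L_i=H_i/H_{i+1}$, and let $M_i\le L_i$ be the image of $N\cap H_i$.

\emph{The subgroups $M_i$.}
If $L_i$ is abelian, the number of choices for $M_i$ is bounded. Otherwise $L_i=Q/Z_2(Q)$ for some $Q=W_j/W_{j+1}$. Let $M$ be the image of $N\cap W_j$ in $Q$. We claim that $Q=M\,C_Q(M)$. This is clear for $j=0$, where $M=1$. For $j\ge1$, let $|S|=j$. If $1\in S$, then $N_S\le N\cap W_j$. If $1\notin S$, then $[N,N_S]\le N_{S\cup\{1\}}\le W_{j+1}$. This proves the claim.

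It follows that $\bar Q=Q/Z(Q)$ is the direct product of the images of $M$ and $C_Q(M)$. Hence $M_i$ is a direct factor of $L_i=\bar Q/Z(\bar Q)$, with a $\Delta$-invariant complement. Fix a decomposition of $\bar Q$ into $d$ indecomposable factors. By the Krull--Remak--Schmidt theorem \cite[3.3.8]{Rob}, every direct factor of $\bar Q$ is the image of a partial product of these under a central automorphism. So there are at most $2^d\le|H|$ choices for $M_i$.

In both cases, the abelianization $M_i^{\mathrm{ab}}$ and the center $Z(L_i/M_i)$ are visible. This is clear if $L_i$ is abelian. Otherwise they are direct summands of $L_i^{\mathrm{ab}}$ and $Z(L_i)$ respectively.

\emph{Recovering $N$.}
Suppose that all the $M_i$ are known, and also $K=N\cap H_{i+1}$. Then $(N\cap H_i)/K$ is a $\Delta$-invariant direct complement to $H_{i+1}/K$ in the preimage of $M_i$ in $H_i/K$. If there is such a complement, their number is
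$$\big|\Hom_\Delta\big(M_i^{\mathrm{ab}},Z(H_{i+1}/K)\big)\big| .$$
The group $H_{i+1}/K$ has a $\Delta$-invariant series with factors $L_j/M_j$ for $j>i$. So its center has a filtration whose factors embed in the modules $Z(L_j/M_j)$. The number of complements is therefore at most $\prod_{j>i}|\Hom_\Delta(M_i^{\mathrm{ab}},Z(L_j/M_j))|$, which is bounded. Descending induction on $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By passing to the core of $\Delta$, which has index at most $k!$, we may assume that $\Delta\lhd\Gamma$. Put $s=s^\lhd_{kn^k}(\Gamma)$. If $N\lhd\Delta$ has index at most $n$, then its core $K$ in $\Gamma$ has index at most $n^k$ in $\Delta$. There are at most $s$ choices for $K$, and $\sigma_\Gamma(\Delta/K)\le s$. Theorem \ref{finite} gives $s_n^\lhd(\Delta)\le s\,(n^ks)^C$.

The other direction is as in \cite[Proposition 1.2]{LL}. A subgroup $N\lhd\Gamma$ of index at most $n$ is determined by $N\cap\Delta$, by $N\Delta$, and by one coset of $N\cap\Delta$ in each coset of $\Delta$ that meets $N$. So $s_n^\lhd(\Gamma)\le2^kn^ks_n^\lhd(\Delta)$. Both arguments apply verbatim to open subgroups of profinite groups.
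\end{proof}

\begin{proof}[Proof of Corollary \ref{types}]
By Theorem \ref{main}, commensurable groups satisfy
$$\log s_n^\lhd(\Gamma_1)=O\big(\log n+\log s_{n^C}^\lhd(\Gamma_2)\big),$$
and regularity gives $\log f(n^C)=O(\log f(n))$. So a bound $O(\log f)$ passes from either group to the other. If $\log n=o(\log f(n))$, then so does a bound $o(\log f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Let $N\lhd\Gamma$ have index at most $n$. The intersection $K$ of its images under $\Aut(\Gamma)$ is characteristic and has index at most $n^k$. Put $s=s_{n^k}^\ch(\Gamma)$. Apply Theorem \ref{finite} to the pair $\mathrm{Inn}(\Gamma)\lhd\Aut(\Gamma)$ acting on $\Gamma/K$. This gives $s_n^\lhd(\Gamma)\le s\,(n^ks)^C$. The statement about types follows as in Corollary \ref{types}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lattices}]
By the strong rigidity theorem of Mostow, Prasad and Margulis, $\Out(\Gamma)$ is finite. In view of Theorem \ref{char}, it is enough to show that $s_n^\ch(\Gamma)\ge n^\varepsilon$ for some $\varepsilon>0$ and all large $n$.

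The group $\mathrm{Ad}(\Gamma)$ is finitely generated, linear in characteristic zero, and not virtually solvable. By the Lubotzky alternative \cite[Window 9]{LS}, some finite index subgroup $\Gamma_1\le\Gamma$ maps onto $\mathbf G(\FF_p)$ for almost all primes $p$, where $\mathbf G$ is a fixed non-trivial connected semi-simple group over $\mathbb Q$. The kernel has at most $|\Out(\Gamma)|\,[\Gamma:\Gamma_1]$ images under $\Aut(\Gamma)$. Their intersection is a characteristic subgroup whose index is divisible by $p$ and is at most $p^d$, with $d$ independent of $p$. An integer not exceeding $n$ has at most $\log n$ prime divisors. Therefore $s_n^\ch(\Gamma)\ge(\pi(n^{1/d})-O(1))/\log n$, where $\pi$ counts primes.
\end{proof}

\section{A group with finite outer automorphism group and different growth types}\label{sec:example}
The example in \cite[Section 4]{HL} is built from iterated wreath products of characteristically simple groups, and uses new outer automorphisms at every level. We also use iterated wreath products, but we obtain the extra normal subgroups from central sections. Two known results are needed.

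\begin{theorem}[{Segal \cite[Theorem 5]{Segal}, as stated in \cite[Theorem 4.3]{HL}}]\label{segal}
Let $H_1,H_2,\dots$ be finite transitive permutation groups, each with distinct point stabilizers, and all quotients of one finitely generated perfect group. Put $W_0=1$, and let $W_i=H_i\wr W_{i-1}$ be the permutational wreath product. Then $\varprojlim W_i$ is the profinite completion of a finitely generated group.
\end{theorem}

\begin{theorem}[Minasyan \cite{Min}]\label{minasyan}
Every countable group is the outer automorphism group of a finitely generated infinite simple group.
\end{theorem}

We choose primes $p_i,q_i$ recursively, with
$$p_i>\max\big(3,\ 2^{i^2},\ |W_{i-1}|\big),\qquad q_i\equiv1\ (\mathrm{mod}\ p_i),\qquad q_i\equiv2\ (\mathrm{mod}\ 3).$$
Let $V_i=\FF_{q_i}^{3p_i}$, and let $H_i=V_i\rtimes\mathrm{SL}_{3p_i}(q_i)$ act affinely on $V_i$. This action is $2$-transitive, so the point stabilizers are distinct. The center $Z_i$ of $\mathrm{SL}_{3p_i}(q_i)$ has order $p_i$, and the normal subgroups of $H_i$ are $1$, $V_i$, $V_iZ_i$ and $H_i$.

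The free ring $R=\ZZ\langle x,y\rangle$ maps onto every matrix ring $M_p(\FF_q)$ with $q$ prime. Hence every $H_i$ is a quotient of the finitely generated perfect group $R^3\rtimes\mathrm{EL}_3(R)$. Let $G$ be the group given by Theorem \ref{segal}, and let $Q$ be the kernel of $G\to W_1$.

\begin{lemma}\label{wreath}
For $i\ge2$ and $n=|W_i|$, we have $s_n^\lhd(G)\le2^{i+2}$ and $s_n^\lhd(Q)>p_i$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set on which $W_{i-1}$ acts, and let $L=H_i^\Omega$ be the base group of $W_i$. Let $1\ne N\lhd W_i$. If $N\not\le L$, then $N$ moves a coordinate. Taking two commutators with elements of that coordinate shows that $N$ contains $[H_i,H_i]=H_i$ there, so $N\ge L$.

If $N\le L$, then $N$ has the same projection $M\ne1$ to every coordinate, and it contains $[M,H_i]^\Omega$. So either $N=L$ or $V_i^\Omega\le N\le(V_iZ_i)^\Omega$. The subgroups of the second kind correspond to the submodules of the permutation module $\FF_{p_i}^\Omega$. This module is semisimple, as $p_i>|W_{i-1}|$. The group $W_{i-1}$ has $i$ orbits on $\Omega\times\Omega$, all of them symmetric. So the endomorphism algebra is commutative of dimension $i$, and there are at most $2^i$ submodules.

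Thus at most $2^i+1$ normal subgroups of $W_i$ fail to contain $L$, and each of them has index greater than $|W_{i-1}|$. This holds for every $i\ge1$. Hence the normal subgroups of $G$ of index at most $|W_i|$ all come from $W_i$, and their number is at most $1+\sum_{j=1}^i(2^j+1)\le2^{i+2}$.

For $i\ge2$ the group $Q$ is intransitive on $\Omega$, so it acts trivially on a plane in $\FF_{p_i}^\Omega$. The lines in this plane give $p_i+1$ normal subgroups of $Q$, each of index at most $|W_i|$.
\end{proof}

Since $|W_{i+1}|\ge2^{|W_i|}$, the lemma shows that no inequality $s_n^\lhd(Q)\le s_{n^C}^\lhd(G)^C$ can hold for all large $n$.

\begin{proof}[Proof of Proposition \ref{example}]
By Theorem \ref{minasyan} there is a finitely generated infinite simple group $M$ with $\Out(M)=G$. Identify $M$ with $\mathrm{Inn}(M)$, and let $\Gamma$ be the preimage of $Q$ in $\Aut(M)$. This group is finitely generated. The subgroup $M$ has trivial centralizer and is the unique minimal normal subgroup of $\Gamma$. So restriction to $M$ identifies $\Aut(\Gamma)$ with the normalizer of $\Gamma$ in $\Aut(M)$, which is all of $\Aut(M)$. Hence $\Out(\Gamma)\cong G/Q$ is finite.

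Every finite index subgroup of $\Gamma$ contains $M$. So the normal subgroups of finite index in $\Gamma$ correspond to those of $Q$, and the characteristic ones to those that are normal in $G$. In particular $s_n^\ch(\Gamma)\to\infty$. Let $i\ge2$ and $|W_i|\le n<|W_{i+1}|$. Then $n\,[G:Q]\le|W_{i+2}|$, and Lemma \ref{wreath} gives
$$s_n^\ch(\Gamma)\le2^{i+4}\qquad\text{and}\qquad s_n^\lhd(\Gamma)>p_i>2^{i^2}.\qedhere$$
\end{proof}

\section{Remarks and open questions}
\subsection{Infinite outer automorphism groups}
Theorem \ref{char} fails badly without the hypothesis on $\Out(\Gamma)$. Let $R=\FF_p[t^{\pm1}]$, and let $\Gamma$ be P.~Hall's finitely generated group of upper triangular $3\times3$ matrices over $R$ with diagonal $(1,t^i,1)$, $i\in\ZZ$. Reduction modulo $t^m-1$ gives a quotient of order $mp^{3m}$ with a central elementary abelian subgroup of rank $m$. So $s_n^\lhd(\Gamma)$ is of type $n^{\log n}$.

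On the other hand, $\Gamma$ has a series with factors $R$, $R^2$ and $\ZZ$. A characteristic subgroup $N$ of index at most $n$ is normalized by all diagonal matrices whose entries are powers of $t$. So it induces on these factors an ideal, an $R$-submodule and a subgroup, each of index at most $n$. There are polynomially many choices for these. The subgroup $N$ is then determined by lifts of two generators of the submodule and of one generator of the subgroup, with at most $n$ choices for each lift. Hence $s_n^\ch(\Gamma)$ is polynomially bounded.

\subsection{Two questions}
Our constants are explicit when $\Gamma/\Delta$ is solvable. In general they come from a compactness argument.

\begin{question}
Can the constant $C$ in Theorem \ref{finite} be taken polynomial in $k$?
\end{question}

The group of Proposition \ref{example} is not residually finite.

\begin{question}
Is there a finitely generated residually finite group with finite outer automorphism group whose normal and characteristic subgroup growth are of different types?
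\end{question}

\end{document}
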